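\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L}\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\reg}{\mathrm{reg}}\newcommand{\sing}{\mathrm{sing}}

\begin{document}
\begin{center}
{\Large On the complete asymptotic expansion of the Helmholtz problem\\ with thin perforated walls of finite length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

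\noindent\textbf{Abstract}\\
We study the Helmholtz equation in a polygon crossed by a thin wall of period $\delta$ that joins two re-entrant corners of angle $\Theta$. Semin, Delourme and Schmidt expanded the solution up to order two. We construct and justify the expansion at all orders, for every $\Theta\in(\pi,2\pi)$, Lipschitz obstacles and bounded coefficients, and we determine the optimal powers of the logarithm. If $\pi/\Theta=p/q$ in lowest terms, with $p=\infty$ in the irrational case, then the smallest power of $\delta$ that can accompany $(\ln\delta)^\ell$ is exactly $\min(p\ell,\,2\ell+2\pi/\Theta)$. In particular, a term $\delta^2\ln\delta$ occurs only for $\Theta=3\pi/2$, and we compute it for symmetric walls. For this angle and a row of discs we also show that the series diverges.

\section*{Introduction}

This article concerns time-harmonic waves in a polygon that contains a row of small sound-hard obstacles. Their size and spacing are of order $\delta$, and the row runs from one re-entrant corner to another. As $\delta\to0$, the solution develops a boundary layer along the row and singularities at its two ends. Our aim is to describe the interaction of these effects at all orders.

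Each effect is well understood separately. An infinite periodic layer leads to integer powers of $\delta$ and to effective transmission conditions, see for instance \cite{CD}. A self-similar perturbation of a corner of angle $\Theta$ leads to powers of $\delta^{\pi/\Theta}$, see \cite{MNP}. For the Dirichlet Laplacian with holes shrinking to a corner, Costabel, Dalla Riva, Dauge and Musolino \cite{CDDM} showed that the expansion even converges, after a suitable grouping of terms.

When a layer meets a corner, powers of $\ln\delta$ appear. For the Poisson equation, complete expansions are due to Caloz, Costabel, Dauge and Vial \cite{CCDV} for a homogeneous layer, and to Delourme, Schmidt and Semin \cite{DSS} for a perforated wall with $\Theta=3\pi/2$. The analysis at infinity in a sector with a periodic boundary goes back to Nazarov \cite{Naz}. For the Helmholtz equation, Baudet obtained an expansion at any order and any angle for a homogeneous coating, with Dirichlet conditions and absorption \cite{Bau1}, and developed the study of finite coatings in his thesis \cite{Bau2}. For periodic walls, the best result we know is that of Semin, Delourme and Schmidt \cite{SDS}. It treats smooth obstacles and stops at order two. For $\Theta\le3\pi/2$ its remainder is $O(\delta^2|\ln\delta|^\kappa)$, with $\kappa\in\{0,1\}$ left undetermined.

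We obtain all orders for the problem of \cite{SDS}, with the optimal power of the logarithm at each order. The leading logarithms are computed, and the analogue of the convergence theorem of \cite{CDDM} is disproved. The two-scale ansatz and the gluing follow \cite{DSS,SDS}. From \cite{Bau1} we take the idea of matching formal series through the coefficients of the basic corner modes. The computation in Appendix~\ref{app:res} is a formal-series version of Malyuzhinets' functional equation for a wedge \cite{Mal}. The optimal count of logarithms comes from a potential function on the set of corner modes.

Section~\ref{sec:main} states the problem and the results. The far field and the near field are analysed in Sections~\ref{sec:far} and~\ref{sec:near}. They are matched in Section~\ref{sec:match}, where the logarithms are counted. Section~\ref{sec:err} contains the error estimates, and Section~\ref{sec:opt} proves optimality and divergence.

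\section{Description of the problem and main results}\label{sec:main}

\subsection{Description of the problem}

\subsubsection{The domain and the wall}
As in \cite{SDS}, the polygon $\Omega$ is made of the rectangle $(-L',L')\times(0,H)$, the segment $\Gamma=(-L,L)\times\{0\}$ with $L<L'$, and a symmetric trapezoid below $\Gamma$ whose upper side is $\Gamma$. The corners $O^\pm=(\pm L,0)$ have angle $\Theta\in(\pi,2\pi)$. We set $\Gamma_R^\pm=\{\pm L'\}\times(0,H)$, $\Gamma_R=\Gamma_R^+\cup\Gamma_R^-$ and
\[
\lambda=\pi/\Theta\in(\tfrac12,1),\qquad \lambda_n=n\lambda\quad(n\in\Z).
\]
If $\lambda$ is rational, we write $\lambda=p/q$ in lowest terms, so that $p\ge2$ and $\Z\cap\lambda\Z=p\Z$. Otherwise $p=\infty$ and $p\Z$ means $\{0\}$. Near $O^+$ we use polar coordinates in which $\Omega$ is $\{0<\theta<\Theta\}$ and $\Gamma$ is $\{\theta=\pi\}$. The corner $O^-$ is always treated in the same way after the reflection $x_1\mapsto-x_1$.

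A \emph{layer} is a triple $(\omega,\ba,b)$. Here $\omega$ is a Lipschitz open set, possibly empty, with connected exterior and with closure in $(0,1)\times(-1,1)$. The matrix field $\ba$ is real, symmetric, bounded and uniformly positive, and $b\in L^\infty(\R^2)$. Both are $1$-periodic in $X_1$ and equal to $I$ and $1$ for $|X_2|>1$. The layer is \emph{symmetric} if it is invariant under $X_2\mapsto-X_2$.

Let $2L/\delta\in\N$ and $X=(x-O^-)/\delta$. Fix a number $j_0\ge0$ of cells to be left empty at each end. We obtain $\Omega^\delta$ by removing from $\Omega$ the holes $O^-+\delta(\overline\omega+j\mathbf e_1)$, $j_0\le j<2L/\delta-j_0$. As in \cite{SDS}, the holes are assumed to lie in $\Omega$ for small $\delta$. This is automatic if $\Theta\ge3\pi/2$ or if $j_0$ is large. We put $(\ba^\delta,b^\delta)=(\ba,b)(X)$ for $|x_1|<L-j_0\delta$, and $(\ba^\delta,b^\delta)=(I,1)$ elsewhere.

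\subsubsection{The Helmholtz problem}
Let $k>0$. We seek $u^\delta\in H^1(\Omega^\delta)$ such that, for all $v\in H^1(\Omega^\delta)$,
\begin{equation}\label{pb}
\fa^\delta(u^\delta,v):=\int_{\Omega^\delta}\big(\ba^\delta\nabla u^\delta\cdot\nabla v-k^2b^\delta u^\delta v\big)-\imath k\int_{\Gamma_R}u^\delta v=g\int_{\Gamma_R^-}v .
\end{equation}
The constant $g\ne0$ is the Robin trace of the incident plane wave. The problem of \cite{SDS} is the case $\ba=I$, $j_0=0$, with $\omega$ and $b$ smooth. We denote by $\fa^0$ the form on $\Omega$ without the wall, and by $u_0$ the solution of the corresponding \emph{limit problem}. The next statement is proved in Appendix~\ref{app:stab}.

\begin{proposition}[Stability]\label{stab}
The limit problem is well posed. For small $\delta$, so is \eqref{pb}, and $\|u\|_{H^1(\Omega^\delta)}\le C\sup_v|\fa^\delta(u,v)|/\|v\|_{H^1(\Omega^\delta)}$ for all $u$, with $C$ independent of $\delta$.
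\end{proposition}

\subsection{Ansatz of the asymptotic expansion}
We look for a far field series and two near field series
\begin{equation}\label{ansatz}
u^F=\sum_{\mu,\ell}\delta^\mu(\ln\delta)^\ell u_{\mu,\ell}(x),\qquad
U^\pm=\sum_{\mu',\ell}\delta^{\mu'}(\ln\delta)^\ell U^\pm_{\mu',\ell}\Big(\frac{x-O^\pm}\delta\Big),
\end{equation}
whose terms do not depend on $\delta$. The $u_{\mu,\ell}$ solve the Helmholtz equation off $\Gamma$, may be singular at $O^\pm$, and are completed near $\Gamma$ by periodic correctors. We write $[w]$ for the upper minus the lower trace on $\Gamma$, and $\av w$ for their mean. For a symmetric layer, the first order transmission conditions are
\begin{equation}\label{ABD}
[u_{1,0}]=D\av{\partial_2u_0},\qquad[\partial_2u_{1,0}]=A\,\partial_1^2\av{u_0}+Bk^2\av{u_0},
\end{equation}
with cell constants $A,B,D$ defined in Section~\ref{ss:cell}.

Let $\nu!$ be Euler's function at $\nu+1$. For $n\ge0$ or $\lambda_n\notin\Z$, put
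\[
z_n=\lambda_n!\,(k/2)^{-\lambda_n}J_{\lambda_n}(kr)\cos\lambda_n\theta=r^{\lambda_n}(1+O(r^2))\cos\lambda_n\theta .
\]
Near $O^\pm$ we have $u_0=\sum_{n\ge0}f_n^\pm z_n$. For $m<0$ with $\lambda_m\notin\Z$, let $y_m^\pm$ solve the limit problem with $g=0$ away from $O^\pm$, and differ by an $H^1(\Omega)$ function from $z_m$ cut off near $O^\pm$.

\subsection{Main results}
Let $\Omega_\alpha=\Omega\setminus[-L-\alpha,L+\alpha]\times[-\alpha,\alpha]$ and
\[
\cE=(\N+\lambda\N)\setminus\{\lambda,1+\lambda\},\qquad d(\mu)=\max\big(\lfloor\mu/p\rfloor,\ \lfloor\mu/2-\lambda\rfloor\big).
\]
For $\ell\ge1$, the inequality $\ell\le d(\mu)$ means $\mu\ge\mu_\ell:=\min(p\ell,2\ell+2\lambda)$.

\begin{theorem}[Error estimates at all orders]\label{T1}
For every $\Theta\in(\pi,2\pi)$ and every layer, there are functions $u_{\mu,\ell}$, with $\mu\in\cE$, $0\le\ell\le d(\mu)$ and $u_{0,0}=u_0$, such that for all $\bar\mu\in\cE$, $\alpha>0$ and small $\delta$,
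\[
\Big\|u^\delta-\sum_{\mu<\bar\mu}\ \sum_{\ell\le d(\mu)}\delta^\mu(\ln\delta)^\ell u_{\mu,\ell}\Big\|_{H^1(\Omega_\alpha)}\le C\,\delta^{\bar\mu}|\ln\delta|^{d(\bar\mu)} .
\]
Moreover, the composite approximation \eqref{glob} satisfies $\|u^\delta-u^\delta_M\|_{H^1(\Omega^\delta)}\le C_M\delta^{M/2-c_0}$ for every $M$, with $c_0$ independent of $M$.
\end{theorem}

The choices $\bar\mu=1,2\lambda,2$ give the estimates of \cite{SDS}, with $\kappa=0$ for every $\Theta\ne3\pi/2$.

\begin{theorem}[Leading logarithms]\label{T2}
Assume that the layer is symmetric.

(i) If $\Theta\ne3\pi/2$, then $u_{2\lambda+2\ell,\ell}=\frac{(2\vartheta k^2)^\ell}{\ell!}\,u_{2\lambda,0}$ for all $\ell$, where
\[
\vartheta=-\frac{\sin2\pi\lambda}{4\Theta}\Big(D^2\sin^2\pi\lambda+D(A-2B)\cos2\pi\lambda+A(3A-4B)\cos^2\pi\lambda\Big).
\]

(ii) If $\Theta=3\pi/2$, then
\[
u_{2,1}=\frac{2K}9\sum_\pm\big(2f_2^\pm y_{-1}^\pm+f_1^\pm y_{-2}^\pm\big),\qquad K=\frac{(A+D)(3D-A)}{8\sqrt3\,\pi}.
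\]
\end{theorem}

In case (i) these logarithms sum to $\delta^{2(\lambda+\vartheta k^2\delta^2)}u_{2\lambda,0}$: the wall shifts the corner exponent. By a \emph{row of discs} we mean $\ba=I$, $b=1$, with $\omega$ a disc centred at $(\frac12,0)$.

\begin{theorem}[Optimality and divergence]\label{T3}
Let $\Theta\in(\pi,2\pi)$, and let $k$ lie outside a set that depends only on $\Omega$ and has no finite accumulation point.

(i) For every $\ell\ge1$ there are a layer and $j_0\in\{0,1\}$ such that $u_{\mu_\ell,\ell}$ vanishes on no open set. A row of discs can be used, except possibly when $(p,\ell)=(3,1)$, where we use a homogeneous slab.

(ii) Let $\Theta=3\pi/2$ and take any row of discs of radius less than $1/3$. For every non-empty open set $\mathcal O\Subset\Omega$ there is $c>0$ with
\[
\|u_{2\ell,\ell}\|_{L^2(\mathcal O)}\ge c^\ell\,\ell!\qquad(\ell\ge1).
\]
Thus $\kappa=1$ is necessary, and the terms of the series $u^F$ are unbounded for every $\delta\in(0,1)$.
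\end{theorem}

Part (ii) covers the geometry of the numerical test in \cite{SDS}. We have not checked that the wave number used there avoids the exceptional set. We also leave open whether optimal truncation gives an exponentially small error.

\section{Analysis of the far field problems}\label{sec:far}

Throughout, $\chi$ is a smooth even function with $\chi(t)=0$ for $|t|\le1$ and $\chi(t)=1$ for $|t|\ge2$.

\subsection{Boundary layer problems and transmission conditions}\label{ss:cell}
Let $\cB=((\R/\Z)\times\R)\setminus\overline\omega$. A locally square integrable function on $\cB$ is \emph{of polynomial type} if, for $\pm X_2>1$, it is a polynomial $P_\pm(X_2)$ plus a smooth function that decays exponentially with all its derivatives. If $f,\mathbf f$ are of this type, the problem
\[
\int_\cB\ba\nabla U\cdot\nabla v=\int_\cB(fv+\mathbf f\cdot\nabla v)\qquad(v\in H^1(\cB)\text{ compactly supported})
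\]
has a solution of this type, which is unique once $\av P(0)$ and $\av{P'}(0)$ are prescribed. Indeed, subtracting cut-off polynomials and a multiple of $\chi(X_2)|X_2|$ gives decaying data that vanish on constants. One then applies the Lax--Milgram lemma modulo constants, and Fourier series in $X_1$. The kernel is spanned by $1$ and by a function equivalent to $X_2$, because the fluxes at $\pm\infty$ agree.

By induction there is a unique row vector $\Phi=(\Phi^1,\Phi^2)$ of formal power series in two variables $s,z$, with coefficients of polynomial type, such that
\begin{equation}\label{cell}
\int_\cB\ba(\nabla+s\mathbf e_1)\Phi\cdot(\nabla-s\mathbf e_1)v-zb\,\Phi v=0,\qquad\av P(0)=(1,0),\quad\av{P'}(0)=(0,1).
\end{equation}
We give $s^iz^j$ the \emph{weight} $i+2j$. Since $P_\pm''+(s^2+z)P_\pm=0$, a coefficient of weight $i$ of $P_\pm$ has degree at most $i+1$. The series $\Pi=\Phi-\chi(X_2)P_\pm$ has exponentially decaying coefficients. Let $T(s,z)$ be the matrix with rows $[P](0)$ and $[P'](0)$. The \emph{transmission conditions} for a formal series $w$ are
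\begin{equation}\label{TC}
\binom{[w]}{\delta[\partial_2w]}=T(\delta\partial_1,k^2\delta^2)\,\mathcal Cw,\qquad\mathcal Cw=\binom{\av w}{\delta\av{\partial_2w}} .
\end{equation}
We have $\Phi^1=1$ at $s=z=0$. Testing \eqref{cell} with functions of $X_2$ equal to $1$ on $[-1,1]$ then shows that $T_{11},T_{22}$ start at weight at least $1$, and $T_{21}$ at weight at least $2$. So \eqref{TC} expresses $[w]$ and $[\partial_2w]$ as sums of terms $\delta^ak^{2l}$, with $a\ge1$, times mean traces of derivatives of $w$. These derivatives have order $a-2l$ and $a-2l+1$ respectively.

For a symmetric layer, $\Phi^1$ is even and $\Phi^2$ is odd in $X_2$, so $T_{11}=T_{22}=0$. Green's formula for $\Phi^i(s,z)$ and $\Phi^i(-s,z)$ shows that $T_{12}$ and $T_{21}$ are even in $s$. Hence
\begin{equation}\label{sym}
T_{12}=D+(\text{weight}\ge2),\qquad T_{21}=As^2+Bz+(\text{weight}\ge4),
\end{equation}
which defines the constants in \eqref{ABD}.

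\subsection{Consistency of the boundary layer correctors}
Let $\varrho$ be the distance to $\{O^+,O^-\}$, and fix a small $c>0$. Choose a cut-off $\zeta$, smooth away from $O^\pm$ and depending only on $\theta$ near them. It equals $1$ on $\{|x_1|<L,\ |x_2|\le c\varrho\}$ and vanishes outside $\{|x_1|<L,\ |x_2|\le2c\varrho\}$. A subscript $M$ on $\Pi,P,T$ means truncation at weight $M$. Define
\[
\tilde\chi=1-\zeta\,(1-\chi(x_2/\delta)),\qquad\cL_Mw=\tilde\chi w+\zeta\,\Pi_M(X;\delta\partial_1,k^2\delta^2)\,\mathcal Cw .
\]
We write $\cL$ for the untruncated formal version, and $d_Mw$ for the difference of the two sides of \eqref{TC} with $T_M$ in place of $T$. Let $|w|_\rho$ be the maximum of $\rho^{|\alpha|}|\partial^\alpha w|$ for $|\alpha|\le2M+6$, on both sides of $\Gamma$ in $\operatorname{supp}\zeta\cap\{\rho/4\le\varrho\le4\rho\}$.

\begin{lemma}\label{cons}
Let $\rho/\delta$ be large and $|k|\rho$ bounded, where $k^2$ may be complex. If $v$ is supported in $\{\rho/2\le\varrho\le2\rho\}$, then
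\[
|\fa^\delta(\cL_Mw,v)-\fa^0(w,\tilde\chi v)|\le C_M\frac{\rho^2}{\delta^2}\,\mathcal R\,\big(\rho^{-1}\|v\|_{L^2}+\|\nabla v\|_{L^2}\big),
\]
where $\mathcal R=\rho^2|(\Delta+k^2)w|_\rho+|d_Mw|_\rho+(\delta/\rho)^{M+1}|w|_\rho$. The same holds in the infinite sector.
\end{lemma}

\begin{proof}
On the support of $\nabla\zeta$ we have $\tilde\chi=1$, and $\Pi_M$ is exponentially small in $\rho/\delta$. We may therefore take $\zeta=1$. On each side put $h=w-P_M(x_2/\delta;\delta\partial_1,k^2\delta^2)\,\mathcal Cw$. Write \eqref{cell} as an equation for $\Pi$, truncate it at weight $M$, and replace $s$ by $\delta\partial_1$. This gives
\[
\fa^\delta(\cL_Mw,v)-\fa^0(w,\tilde\chi v)=-\int v\,[\Delta,\chi(x_2/\delta)]h+\int(\delta^{-2}G_0v+\delta^{-1}G_1\cdot\nabla v).
\]
Here $G_0,G_1$ are finite sums of terms $Q(X)(\delta\partial_1)^i(k^2\delta^2)^j\mathcal Cw$ with $i+2j>M$ and $Q\in L^2(\cB)$. Their $L^2$ norms on the support of $v$ are $O(\rho\mathcal R)$.

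The Cauchy data $(h,\delta\partial_2h)$ at $x_2=0^\pm$ equal $\pm\frac12d_Mw$. Also $\delta^2(\Delta+k^2)h$ equals $\delta^2(\Delta+k^2)w$ up to terms of weight greater than $M$ with coefficients polynomial in $X_2$. By induction, $(\delta\partial_2)^ih=O(\mathcal R)$ at $x_2=0^\pm$ for $i\le M+1$. As $\deg P_M\le M+1$, we have $(\delta\partial_2)^{M+2}h=(\delta\partial_2)^{M+2}w=O(\mathcal R)$. Taylor's formula gives $|h|+\delta|\partial_2h|=O(\mathcal R)$ for $|x_2|\le2\delta$, and the estimate follows.
\end{proof}

\subsection{Formal solutions at a corner}
Let $\cH_\nu$ be the space of finite sums $r^\nu\sum_j(\ln r)^jh_j(\theta)$, with $h_j$ smooth on $[0,\pi]$ and on $[\pi,\Theta]$. The \emph{modes} are
\[
e_n=r^{\lambda_n}\cos\lambda_n\theta\quad(n\in\Z),\qquad e_*=\ln r\quad(\lambda_*=0).
\]
The indices $n\ge0$ are \emph{regular}, and the others, including $*$, are \emph{singular}. An index is \emph{integral} if $\lambda_n\in\Z$. The $n$th \emph{coordinate} of an element of $\cH_{\lambda_n}$ is the coefficient of $\cos\lambda_n\theta$ in the cosine series of $h_0$. The coordinate $*$ of an element of $\cH_0$ is the mean of $h_1$. All other coordinates are zero.

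\begin{lemma}\label{sector}
Prescribe $\Delta w\in\cH_{\nu-2}$, $[w]\in r^\nu\mathbb C[\ln r]$, $[\partial_2w]\in r^{\nu-1}\mathbb C[\ln r]$, and homogeneous Neumann conditions at $\theta=0,\Theta$. There is a unique solution $w\in\cH_\nu$ with given coordinates. If $\nu\notin\lambda\Z$, its degree in $\ln r$ does not exceed that of the data.
\end{lemma}

\begin{proof}
After lifting the jumps, we must invert $\partial_\theta^2+(\nu+\partial_t)^2$ on polynomials in $t=\ln r$. Since $\partial_t$ is nilpotent, a finite Neumann series does this on the orthogonal complement of the kernel of $\partial_\theta^2+\nu^2$. On that kernel the operator is $\partial_t(2\nu+\partial_t)$. It is onto, and its null space gives the modes of exponent $\nu$.
\end{proof}

Consider formal sums $W$ of terms $\delta^\mu(\ln\delta)^\ell w$ with $w\in\cH_\nu$. We call $\mu$ the \emph{far order} and $\mu'=\mu+\nu$ the \emph{near order} of such a term. For each $M$, only finitely many terms may have $\mu+\mu'\le M$. We call $W$ a \emph{corner solution} if it formally satisfies the Helmholtz equation, the Neumann conditions and \eqref{TC}. Its coordinates $c_n(W)$ are series in $\delta$ and $\ln\delta$. They determine $W$, because a term with minimal $\mu+\mu'$ solves the homogeneous problem of Lemma~\ref{sector}. That lemma also gives, by induction, corner solutions
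\[
\Psi_n=\sum_{a,l\ge0}\delta^ak^{2l}\psi_{n,a,l},\qquad\psi_{n,a,l}\in\cH_{\lambda_n-a+2l},\quad\psi_{n,0,0}=e_n,
\]
in which all other $\psi_{n,a,l}$ have zero coordinates. Thus $W=\sum_nc_n(W)\Psi_n$.

Let $\partial_t$ differentiate only the powers of $\ln r$. It commutes with the equations, so
\[
\partial_t\Psi_n=\sum_mN_{mn}\Psi_m,\qquad N_{mn}=\sum_{\lambda_m-\lambda_n=2l-a}N^{a,l}_{mn}\,\delta^ak^{2l}.
\]
Only pairs with $2l-a\in p\Z$ occur. In particular, $N$ never connects an integral index to a non-integral one.

\begin{lemma}\label{Nzero}
(a) If $N^{0,l}_{mn}\neq0$, then $n$ is singular, $m$ is regular, and both are integral.

(b) We have $N^{a,0}_{m0}=0$, $N^{2,1}_{*0}=0$, and $N^{p,0}_{*n}=0$ for $\lambda_n=p$.
\end{lemma}

\begin{proof}
The part $a=0$ of $\Psi_n$ is $\cos\lambda_n\theta$ times a Frobenius solution of Bessel's equation. It contains $\ln r$ only if $n$ is singular and integral, and then the coefficient of $\ln r$ is a multiple of $z_{|n|}$, or of $z_0$ if $n=*$. This proves (a).

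Constants satisfy all equations when $k=0$, so $\psi_{0,a,0}=0$ for $a\ge1$. Consider the term $\psi$ of degree zero given by $\psi_{0,2,1}$, or by $\psi_{n,p,0}$ with $\lambda_n=p$. It is harmonic on each side. The earlier terms that determine its jumps are constant, or have positive integer degree and no logarithm, by Lemma~\ref{sector}. Their traces, and those of their derivatives, are polynomials in $r$. Hence $[\psi]$ is constant, and $[\partial_2\psi]$, a polynomial homogeneous of degree $-1$, is zero. So $\psi$ is piecewise constant.
\end{proof}

Writing $W$ in the variable $R=r/\delta$ defines \emph{near coordinates} $\hat c_n(W)$, which determine $W$ for the same reason as before. Since $\ln r=\ln R+\ln\delta$,
\begin{equation}\label{dil}
\hat c_n=\delta^{\lambda_n}(Ec)_n,\qquad E=\exp(N\ln\delta).
\end{equation}

\subsection{The macroscopic problems}
A function on $\Omega\setminus\Gamma$ is \emph{admissible} if it has the following properties. It is $H^1$ on each side away from $O^\pm$. It is smooth up to each side of $\Gamma$ and in the punctured sectors at $O^\pm$. At each corner it has an asymptotic expansion $\sum w_\nu$, with $w_\nu\in\cH_\nu$ and $\nu\to+\infty$, which can be differentiated termwise.

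\begin{proposition}\label{macro}
Prescribe $g$, smooth jumps $[w]$ and $[\partial_2w]$ having such expansions at both ends of $\Gamma$, and finitely many non-zero singular coordinates. There is a unique admissible $w$ with these data that solves the Helmholtz equation off $\Gamma$ and the boundary conditions of the limit problem.
\end{proposition}

\begin{proof}
Lemma~\ref{sector} gives a formal solution at each corner with the required singular coordinates. Borel's lemma, with radial cut-offs, realizes these series by a function satisfying the Neumann conditions. The remaining jumps are flat at $O^\pm$ and can be lifted by a flat function. What is left is the limit problem with a piecewise smooth source that is flat at $O^\pm$. By Kondratiev's theorem \cite{Kon}, the $H^1$ solution of this problem has at each corner an asymptotic expansion in the $z_n$, $n\ge0$. Local elliptic estimates, rescaled on dyadic annuli, give smoothness up to each side of $\Gamma$ and allow differentiation.

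If all data vanish, the leading term at each corner is a regular mode. Then $w\in H^1(\Omega)$, so $w=0$.
\end{proof}

From now on there is one copy of the index set for each corner. Applying Proposition~\ref{macro} order by order gives power series $w^{\rm inc}$ and $w^m$ in $\delta$, for $m$ singular, that satisfy \eqref{TC}. The series $w^{\rm inc}$ has datum $g$ and no singular coordinate. The series $w^m$ has $g=0$, and its only non-zero singular coordinate is $c_m=1$. Each order in $\delta$ lowers the smallest exponent by at most one, so their expansions at $O^\pm$ are corner solutions. The far field will be
\begin{equation}\label{uF}
u^F=w^{\rm inc}+\sum_{m\ \sing}c_mw^m .
\end{equation}
Its regular coordinates are
\begin{equation}\label{M1}
c_\reg=f(\delta)+F(\delta)\,c_\sing ,
\end{equation}
where the entries of $f$ and $F$ are power series in $\delta$, and $f(0)=(f_n^\pm)$.

\section{Analysis of the near field problems}\label{sec:near}

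Fix a corner, and let $\hO$ be the sector scaled by $1/\delta$, with its half-infinite wall and coefficients $\ba,b$. Put $\cA U(v)=\int_{\hO}\ba\nabla U\cdot\nabla v$. We write $U=O(\rho^\beta)$ if $\rho^{-1}\|U\|_{L^2}+\|\nabla U\|_{L^2}\le C\rho^\beta$ on the annuli $\{\rho/2<R<2\rho\}$ as $\rho\to\infty$. A locally bounded functional is \emph{negligible} if its norm on $H^1$ functions supported in these annuli is $O(\rho^{-M})$ for every $M$. It can then be evaluated at $v=1$. We write $U\approx\sum U_j$ if, for every $M$, all long enough partial sums differ from $U$ by $O(\rho^{-M})$.

\subsection{Asymptotic blocks}
Let $\widehat\Psi_n$ be $\Psi_n$ with $\delta=1$ and $k^2=z$. The coefficient of $z^l$ in $\cL\widehat\Psi_n$ is a series whose terms have degrees tending to $-\infty$. Cutting them off at rapidly increasing radii gives a function $V_{n,l}\in H^1_{\rm loc}$ with this expansion. We take $V_{0,0}=1$ and $V_{n,-1}=0$. Since $\Pi^1=1-\chi$ at $s=z=0$, and the wall occupies an area $O(\rho)$ of each annulus,
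\begin{equation}\label{Ve}
V_{n,0}-e_n=O(\rho^{\lambda_n-1/2+\varepsilon})\qquad\text{for all }\varepsilon>0 .
\end{equation}
Moreover, the functional
\begin{equation}\label{Vres}
v\mapsto\cA V_{n,l}(v)-\int_{\hO}bV_{n,l-1}v\qquad\text{is negligible.}
\end{equation}
To see this, truncate $\widehat\Psi_n$ at $a,l\le M$ and take $|z|=\rho^{-3}$. By Lemma~\ref{cons}, the residual of the lifted sum is $O(\rho^{C_n-M})$, with $C_n$ independent of $M$. It is a polynomial in $z$, so by Cauchy's formula its coefficient of $z^l$ is $O(\rho^{C_n-M+3l})$. As $M$ is arbitrary, \eqref{Vres} follows.

\begin{lemma}\label{asym}
If $U=O(\rho^\beta)$ and $\cA U$ is negligible, then $U\approx\sum_{\lambda_n\le\beta}c_nV_{n,0}$ for some constants $c_n$.
\end{lemma}

\begin{proof}
Choose $\beta'\in(\beta-\frac12,\beta-\frac14)$ outside $\lambda\Z$. It suffices to reduce $U$ to $O(\rho^{\beta'})$ by subtracting finitely many $V_{n,0}$ with $\lambda_n\le\beta$, and to iterate.

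Cut $U$ off near the origin and extend it into the holes as in Appendix~\ref{app:stab}. In the whole sector, with Neumann conditions, we then have $\Delta U=\operatorname{div}\mathbf g$ up to a negligible functional. The field $\mathbf g$ is supported in the wall, and its $L^2$ norm on the annuli is at most $C\rho^\beta$. Put $t=\ln R$ and $U_j(t)=\int_0^\Theta U\cos\lambda_j\theta\,d\theta$ for $j\ge0$. On the circle $R=e^t$ the wall occupies an angle $O(e^{-t})$. The Cauchy--Schwarz inequality in $\theta$ therefore gives, uniformly in $j$,
\[
U_j''-\lambda_j^2U_j=g_j'+(1+j)h_j,\qquad\|g_j\|_{L^2(t,t+1)}+\|h_j\|_{L^2(t,t+1)}\le Ce^{\beta't}.
\]
For $\lambda_j>|\beta'|$, convolve with $-e^{-\lambda_j|t|}/(2\lambda_j)$. For the finitely many other $j$, use the one-sided fundamental solution adapted to the weight $e^{\beta't}$. We get particular solutions bounded in $L^2(t,t+1)$ by $C(1+j)^{-1}e^{\beta't}$. They differ from $U_j$ by homogeneous solutions that are $O(e^{\beta t})$ at $+\infty$ and $O(e^{\beta't})$ at $-\infty$.

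Summing the squares over $j$, we see that $\rho^{-1}\|U-\sum_{\beta'<\lambda_n\le\beta}c_ne_n\|_{L^2}\le C\rho^{\beta'}$ on the annuli. By \eqref{Ve} we may replace $e_n$ by $V_{n,0}$. By \eqref{Vres}, Caccioppoli's inequality gives the gradient bound.
\end{proof}

\begin{lemma}\label{flux}
We have $\cA V_{*,0}(1)=-\Theta$, and $\cA V_{n,0}(1)=0$ if $\lambda_n\notin\Z$.
\end{lemma}

\begin{proof}
Let $\phi=1-\chi(R)$. Then $\cA V_{n,0}(1)$ is the limit of $I(\rho)=\cA V_{n,0}(\phi(\cdot/\rho))$, and \eqref{Ve} gives the first claim.

Now expand $1_{\hO}\ba\nabla V_{n,0}$. It consists of the piecewise gradients of the $\psi_{n,a,0}$ on the whole sector, and of terms that decay exponentially in $X_2$. By scaling, the former contribute to $I(\rho)$ terms $\rho^{\lambda_n-a}(\ln\rho)^j$. After Taylor expansion in $X_2$, the latter contribute terms
\[
\rho^{\lambda_n-i}(\ln\rho)^j\int Q(X)\,\eta(X_1/\rho)\,dX,
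\]
with $i\in\N$, $Q$ periodic in $X_1$ and integrable on a cell, and $\eta\in C_c^\infty$. By Poisson summation the integral is a constant times $\rho$, up to $O(\rho^{-M})$ for all $M$. So $I(\rho)$ has an expansion with exponents in $\lambda_n+\Z$, which does not contain $0$. Its finite limit must vanish.
\end{proof}

\subsection{The near field singularities}

\begin{proposition}\label{near}
For each regular $n$ there are a series $U^n=\sum_lz^lU^n_l$ and power series $S_{mn}(z)$ such that $\cA U^n_l(v)=\int_{\hO}bU^n_{l-1}v$ for compactly supported $v$, where $U^n_{-1}=0$, and, for each power of $z$,
\[
U^n\approx\cL\Big(\widehat\Psi_n+\sum_{m\ \sing}S_{mn}(z)\widehat\Psi_m\Big).
\]
Moreover, $S_{m0}(0)=0$ for all $m$, and $S_{*n}(0)=0$ if $\lambda_n\notin\Z$.
\end{proposition}

\begin{proof}
Let $G$ be negligible. By Lemma~\ref{flux}, we can subtract a multiple of $\cA V_{*,0}$ so that $G(1)=0$. Poincar\'e's inequality on the annuli shows that a function with gradient in $L^2(\hO)$ is $O(\ln\rho)$. Hence the Lax--Milgram lemma modulo constants solves $\cA U=G$ with $\nabla U\in L^2$. The expansion of $U$ given by Lemma~\ref{asym} contains only $V_{0,0}=1$, which we subtract, and the $V_{m,0}$ with $m<0$. So, for every negligible $G$, the equation $\cA U=G$ has a solution $U\approx\sum_{m\ \sing}x_mV_{m,0}$, and $x_*=-G(1)/\Theta$.

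Suppose that $U^n_i$ and the coefficients $S^i_{mn}$ of $z^i$ are known for $i<l$. Choose $V\approx V_{n,l}+\sum_{i<l}\sum_mS^i_{mn}V_{m,l-i}$. By \eqref{Vres}, the functional $G(v)=\int bU^n_{l-1}v-\cA V(v)$ is negligible. Put $U_l^n=V+U$ and $S^l_{mn}=x_m$. The last assertions follow from $U_0^0=1$ and Lemma~\ref{flux}.
\end{proof}

\section{Construction of the terms of the expansion}\label{sec:match}

\subsection{The matching conditions}
Given $c$, define $u^F$ by \eqref{uF} and, at each corner,
\[
U^\pm=\sum_{n\ \reg}\hat c_n\,U^n\big((x-O^\pm)/\delta;\,k^2\delta^2\big),
\]
with $\hat c$ given by \eqref{dil}. Let $W^\pm$ be the expansion of $u^F$ at $O^\pm$. By Proposition~\ref{near}, the expansion of $U^\pm$ at infinity is the lift by $\cL$ of a corner solution. The latter equals $W^\pm$ if their near coordinates agree, that is, if \eqref{M1} holds and
\begin{equation}\label{M2}
c_m=\sum_{n\ \reg}\delta^{\lambda_n-\lambda_m}S_{mn}(k^2\delta^2)(Ec)_n-\big((E-I)c\big)_m\qquad(m\text{ singular}).
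\end{equation}

We solve \eqref{M1} and \eqref{M2} by iteration. After all series are expanded, $c_m$ becomes a sum over \emph{paths} ending at $m$. A path starts at a regular index, with a term $\delta^a$ of $f$ of \emph{initial cost} $a$. It then makes steps $n\to m$ of three kinds:
\begin{itemize}
\item[-] an $N$-step uses $N^{a,l}_{mn}\ne0$, costs $a$, and carries one factor $\ln\delta$;
\item[-] an $S$-step uses a non-zero coefficient of $z^l$ in $S_{mn}$, goes from a regular to a singular index of the same corner, and costs $\lambda_n-\lambda_m+2l$;
\item[-] an $F$-step uses a term $\delta^a$ of $F$, goes from a singular to a regular index, and costs $a$.
\end{itemize}
A path of total cost $\mu$ with $\ell$ $N$-steps contributes a multiple of $\delta^\mu(\ln\delta)^\ell$. Its \emph{near order}, the current cost plus the current exponent $\lambda_n$, increases by $2l$ at each $N$- or $S$-step. It is therefore never negative.

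\begin{lemma}\label{solve}
The system \eqref{M1}, \eqref{M2} has a unique solution in which $c_n$ contains only powers $\mu\ge\max(0,-\lambda_n)$. All these powers lie in $\cE$.
\end{lemma}

\begin{proof}
By Proposition~\ref{near}, an $S$-step with $l=0$ cannot start at $0$ or go from $1$ to $*$. So an $S$-step costs $2\lambda$ or more than $1+\lambda$. All other costs are integers. Hence total costs lie in $\cE$.

By Lemma~\ref{Nzero}(a), a step of cost zero goes from a singular to a regular index, and the other steps cost at least $1$. A path of cost at most $M$ thus has at most $2M+1$ steps. An $N$- or $S$-step lowers $\lambda_n$ by at most its cost, so a path ending at $m$ stays in $-M\le\lambda_n\le M+\max(\lambda_m,0)$. There are finitely many such paths, and their sum is a solution. It is unique, because the right-hand side of \eqref{M2} raises the lowest power of $\delta$ by at least $1$, and \eqref{M1} does not lower it.
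\end{proof}

This defines the series \eqref{ansatz}. All terms of $W^\pm$ have $\mu\ge0$ and $\mu'\ge0$.

\subsection{The powers of the logarithm}
The \emph{excess} of a path is $\mu-2\ell$. Put $\sigma=\min(2\lambda,p-2)$. Let $\beta=1$ if $p$ is odd, and $\beta=0$ if $p$ is even or infinite. Define
\[
\Upsilon(n)=\pm\big(\beta\lfloor|\lambda_n|/p\rfloor+t_n\big),\qquad t_n=\begin{cases}1&\text{if }n\text{ is integral},\\ \sigma/2&\text{otherwise},\end{cases}
\]
with the sign $+$ for regular and $-$ for singular indices. The \emph{slack} of a step $n\to m$ is its cost plus $\Upsilon(m)-\Upsilon(n)$, minus $2$ if it is an $N$-step. Thus
\begin{equation}\label{exc}
\mu-2\ell=\Upsilon(\text{start})-\Upsilon(\text{end})+\text{initial cost}+\text{total slack}.
\end{equation}

\begin{lemma}\label{slack}
Every step has non-negative slack. Hence every path ending at a singular index has excess at least $\sigma$.
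\end{lemma}

\begin{proof}
An $F$-step has slack at least $\sigma$.

An $S$-step has slack $(\lambda_n-|\Upsilon(n)|)+(|\lambda_m|-|\Upsilon(m)|)+2l$. Each bracket is non-negative, except that it equals $-1$ for the indices $0$ and $*$. This settles the case $l\ge1$. If $l=0$, then $n\ne0$. If in addition $m=*$, then $\lambda_n=ip$ with $i\ge1$, and the slack is $i(p-\beta)-2\ge0$, since $p-\beta\ge2$.

For an $N$-step write $2l-a=jp$. If $a=1$, then $p$ is odd, $j\ge1$ and $\sigma\ge1$. There are four cases.
\begin{itemize}
\item[-] \emph{Both indices are regular, or both are singular.} Then $a\ge1$, and the slack is $a+\beta j-2$. This is non-negative if $j\ge0$. If $j<0$, it is at least $|j|(p-\beta)-2\ge0$.
\item[-] \emph{From singular to regular.} Then $\Upsilon$ increases by at least $\sigma$, which suffices for $a\ge1$. If $a=0$, the indices are integral and $\Upsilon$ increases by at least $2$.
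\item[-] \emph{From regular to singular, non-integral.} Then $j\le-1$, and the slack is $2l+|j|(p-\beta)+\beta-\sigma-2\ge p-2-\sigma\ge0$.
\item[-] \emph{From regular to singular, integral.} Then $j\le0$, and the slack is $2l+|j|(p-\beta)-4$. It can be negative only if $l+|j|\le1$. These steps are all excluded by Lemma~\ref{Nzero}.\qedhere
\end{itemize}
\end{proof}

For $p=3$ this bound is not optimal, because of a cancellation between paths. The next lemma accounts for it.

\begin{lemma}\label{tight}
Let $p\ge3$. At each corner, the only terms of $c_\sing$ with $\mu-2\ell\le2\lambda$ are those of
\[
\delta^{2\lambda}S_{-1,1}(0)\,f_1\exp\big((N^{2,1}_{1,1}-N^{2,1}_{-1,-1})\,k^2\delta^2\ln\delta\big)\quad\text{in }c_{-1}
\]
and, if $p=3$, the terms $-N^{3,0}_{n-q,n}f_n\,\delta^3\ln\delta$ in $c_{n-q}$, for $0<\lambda_n<3$.
\end{lemma}

\begin{proof}
Here $\sigma\ge1$. Consider a path of excess at most $2\lambda<2$ that ends at a singular index. By \eqref{exc}, its initial cost is zero and each step has slack less than $1$. This excludes $F$-steps. It also excludes $S$-steps between an integral and a non-integral index, whose slack is at least $1$. The two ends cannot both be integral, so all indices are non-integral. An $S$-step between such indices has slack at least $2\lambda-\sigma$, with equality only for $1\to-1$ and $l=0$. So no other $S$-step occurs.

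Let $p\ge4$. Then $\sigma=2\lambda$, and all slacks vanish. By the proof of Lemma~\ref{slack}, an $N$-step that lowers $\lambda_n$ has positive slack. One that raises $\lambda_n$ leads to an exponent larger than $\lambda$, from which the path cannot return. So the path stays at $1$, moves to $-1$ and stays there, with $N$-steps of type $(a,l)=(2,1)$. These paths solve $(Ec)_{-1}=\delta^{2\lambda}S_{-1,1}(0)(Ec)_1$ with $E$ diagonal, which gives the formula.

Let $p=3$. The slack of an $N$-step is the integer $a+j-2$, so it vanishes. Thus $(a,l)$ is $(3,0)$, $(2,1)$ or $(1,2)$. Call the corresponding parts of $N$, on non-integral indices, $N_\downarrow,N_0,N_\uparrow$. They commute, by Lemma~\ref{res}. The path starts at some $0<\lambda_n<3$, since otherwise its excess is at least $2$. We may therefore solve \eqref{M1}, \eqref{M2} with $F=0$, $N=N_\downarrow+N_0+N_\uparrow$, only the coefficient $S_{-1,1}(0)$, and $f$ replaced by the restriction $f'$ of $f(0)$ to these indices. With $t=\ln\delta$ and the unit vector $\mathbf 1_{-1}$, the solution is
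\[
c=e^{-tN_\downarrow}f'+x\,e^{-t(N_\downarrow+N_0)}\mathbf 1_{-1},\qquad x=\delta^{2\lambda}S_{-1,1}(0)\,e^{t(N_0)_{1,1}}f_1 .
\]
Indeed, $c_\reg=f'$, and $Ec=e^{t(N_0+N_\uparrow)}f'+x\,e^{tN_\uparrow}\mathbf 1_{-1}$ has singular part $x\mathbf 1_{-1}$ and component $e^{t(N_0)_{1,1}}f_1$ at the index $1$. Each factor $tN_\downarrow$ adds $1$ to $\mu-2\ell$, which leaves the stated terms.
\end{proof}

Lemma~\ref{slack} for $p=2$ and Lemma~\ref{tight} for $p\ge3$ show that each term of $c_\sing$ with $\ell\ge1$ has $\mu\ge\mu_\ell$. The series $w^{\rm inc}$ and $w^m$ are power series, and $\cE+\N\subset\cE$. Hence
\begin{equation}\label{index}
u_{\mu,\ell}=0\quad\text{unless }\mu\in\cE\text{ and }\ell\le d(\mu).
\end{equation}

\section{Error estimates}\label{sec:err}

We now prove Theorem~\ref{T1}. Let $u^F_M$ and $U_M^\pm$ be the parts of \eqref{ansatz} with $\mu<M$ and $\mu'<M$. Put $\eta^\pm=1-\chi(|x-O^\pm|/\sqrt\delta)$, $\eta=\eta^++\eta^-$ and
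\begin{equation}\label{glob}
u^\delta_M=\eta^+U^+_M+\eta^-U^-_M+(1-\eta)\cL_Mu^F_M .
\end{equation}
With $Z^\pm=U_M^\pm-\cL_Mu_M^F$, we have
\begin{multline*}
\fa^\delta(u_M^\delta-u^\delta,v)=\Big(\fa^\delta(\cL_Mu_M^F,(1-\eta)v)-g\int_{\Gamma_R^-}v\Big)+\sum_\pm\fa^\delta(U_M^\pm,\eta^\pm v)\\
+\sum_\pm\int_{\Omega^\delta}\ba^\delta\nabla\eta^\pm\cdot(Z^\pm\nabla v-v\nabla Z^\pm).
\end{multline*}
We show that each part is $O(\delta^{M/2-c_0})\|v\|_{H^1}$. The constant $c_0$ is independent of $M$ and absorbs all logarithms.

\emph{Far field residual.} Since $\mu'\ge0$ in $W^\pm$, we have $|u_{\mu,\ell}|_\rho\le C\rho^{-\mu}$ up to logarithms. As $u^F$ satisfies \eqref{TC}, the defect $d_Mu_M^F$ contains only powers $\delta^\mu$ with $\mu\ge M$. So $|d_Mu^F_M|_\rho\le C(\delta/\rho)^M$ up to logarithms. The function $u^F_M$ satisfies the Helmholtz equation and the boundary conditions exactly. We apply Lemma~\ref{cons} on the $O(|\ln\delta|)$ dyadic zones with $\rho\ge\sqrt\delta/2$.

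\emph{Near field residual.} Since $\mu\ge0$ in $W^\pm$, we have $U^\pm_{\mu',\ell}=O(\rho^{\mu'+1})$. The residual of $U^\pm_M$ is $-k^2b^\delta$ times its terms with $M-2\le\mu'<M$. On $r\le2\sqrt\delta$, each of them is $O(\delta^{\mu'/2-c_0})$.

\emph{Matching error.} On $\sqrt\delta\le r\le2\sqrt\delta$, a term with orders $\mu,\mu'$ has size $\delta^{(\mu+\mu')/2}$ up to logarithms. Lifting by $\cL$ lowers neither order. Let $W^\pm_M$ be the part of $W^\pm$ with $\mu<M$ and $\mu'<M$. The $u_{\mu,\ell}$ have differentiable expansions given by $W^\pm$, and the $U^\pm_{\mu',\ell}$ have expansions given by $\cL W^\pm$. Therefore both $\cL_Mu_M^F$ and $U_M^\pm$ differ from $\cL_MW_M^\pm$ by terms and remainders with $\mu+\mu'\ge M$. So $Z^\pm=O(\delta^{M/2-c_0})$ in $H^1$ of this zone.

Proposition~\ref{stab} now gives the global estimate. On $\Omega_\alpha$, the function $u_M^\delta$ equals $u_M^F$ up to exponentially small terms. Choose $M$ with $M/2-c_0>\bar\mu$. By \eqref{index}, the finitely many terms with $\bar\mu\le\mu<M$ are $O(\delta^{\bar\mu}|\ln\delta|^{d(\bar\mu)})$. This proves Theorem~\ref{T1}.\qed

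\section{Optimality and divergence}\label{sec:opt}

\subsection{Proof of Theorem~\ref{T2}}
Let $p\ge3$. By \eqref{N21}, $N^{2,1}_{1,1}=-N^{2,1}_{-1,-1}=\vartheta$ at both corners. Since $2\lambda\notin\Z$, Lemma~\ref{tight} and \eqref{uF} give (i), together with
\begin{equation}\label{u2l}
u_{2\lambda,0}=\sum_\pm S^\pm_{-1,1}(0)\,f_1^\pm\,y_{-1}^\pm .
\end{equation}

Let $p=2$. Consider a path with $\mu=2$ and $\ell=1$ that ends at a singular index. Its excess is zero, so its ends are non-integral. Each passage from a regular to a singular index costs at least $2\lambda=4/3$. Hence there is only one, and the $N$-step has $a\neq0$. The path is therefore a single $N$-step of type $(2,0)$, either $1\to-2$ or $2\to-1$. It contributes $-N^{2,0}_{n-3,n}f_n\delta^2\ln\delta$. By \eqref{N20}, $N^{2,0}_{-2,1}=-2K/9$ and $N^{2,0}_{-1,2}=-4K/9$. This proves (ii).\qed

\subsection{Proof of Theorem~\ref{T3}}
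By Lemma~\ref{f1}, we may assume that $f_1^+\ne0$. The term $u_{\mu_\ell,\ell}$ has no jumps, since no lower power of $\delta$ carries $(\ln\delta)^\ell$. It is thus analytic in $\Omega$, and for (i) it suffices to show that it has a non-zero coordinate.

If $\mu_\ell=2\ell+2\lambda$, take a row of small discs. By Lemmas~\ref{discs} and~\ref{mono}, $\vartheta\ne0$, and $S^+_{-1,1}(0)\ne0$ for $j_0=0$ or for $j_0=1$. We conclude by Theorem~\ref{T2}(i) and \eqref{u2l}.

The remaining cases are $p=2$, and $p=3$ with $\ell=1$. We claim that the coefficient of $\delta^{p\ell}(\ln\delta)^\ell$ in $c_{1-q\ell}$ is
\begin{equation}\label{chain}
\frac{(-1)^\ell}{\ell!}\,f_1\prod_{j=0}^{\ell-1}N^{p,0}_{1-q(j+1),\,1-qj}.
\end{equation}
A contributing path ends with near order $\lambda$. After an $F$-step the near order would be at least $2\lambda$. So there is no $F$-step, the path starts at $1$ with cost zero, and all steps have $l=0$. Such a path never reaches $*$, so each $N$-step costs at least $p$. Hence it consists of $\ell$ steps of type $(p,0)$. These paths solve $(Ec)_\sing=0$ with $c_\reg=f_1\mathbf 1_1$, that is, $c=f_1E^{-1}\mathbf 1_1$. This proves \eqref{chain}. For $p=3$, Lemma~\ref{slab} now completes (i).

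Let $p=2$, with discs of radius less than $1/3$. Then $K>0$ by Lemma~\ref{discs}. By \eqref{N20}, the modulus of \eqref{chain} at $O^+$ is
\begin{equation}\label{low}
|f_1^+|\frac{K^\ell}{\ell!}\prod_{i=0}^{2\ell-1}\Big|\frac23-i\Big|\ge\frac29|f_1^+|K^\ell\frac{(2\ell-2)!}{\ell!}\ge c^\ell\ell! .
\end{equation}
This completes (i). It remains to turn \eqref{low} into a bound on a norm.

Put $v=u_{2\ell,\ell}$. By \eqref{exc} and Lemma~\ref{solve}, $v=\sum x_m^\pm y_m^\pm$, where $m$ runs over the non-integral singular indices with $|\lambda_m|\le2\ell$. Let $x=\max|x_m^\pm|$. Fix a small $r_0$ such that $\mathcal O\subset\mathcal G=\Omega\cap\{\varrho>r_0\}$, and put $\mathcal G'=\Omega\cap\{2r_0<\varrho<3r_0\}$. For these $m$, every product $(1\pm\lambda_m)\cdots(l\pm\lambda_m)$ has modulus at least $2/9$. The power series of $J_{\pm\lambda_m}$ then bounds $z_{\pm m}$ and their gradients by $C^{|m|}$ on $r_0\le r\le3r_0$. Well-posedness of the limit problem gives $\|y_m^\pm\|_{L^2(\mathcal G)}\le C^{|m|}$. Green's formula against a cut-off of $z_{-m}$ extracts $|\lambda_m|\Theta x_m^\pm$ from the values of $v$ in $\mathcal G'$. Therefore
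\[
\|v\|_{L^2(\mathcal G)}\le C^\ell x,\qquad x\le C^\ell\|v\|_{L^2(\mathcal G')}.
\]
Solutions of $\Delta v+k^2v=0$ in a ball $B_{3r}$ satisfy $\|v\|_{L^2(B_{2r})}\le C\|v\|^\varepsilon_{L^2(B_r)}\|v\|^{1-\varepsilon}_{L^2(B_{3r})}$, where $C$ and $\varepsilon\in(0,1)$ do not depend on $v$ \cite{ARRV}. Applying this along finitely many chains of balls, with even reflection across the straight Neumann sides, we get
\[
\|v\|_{L^2(\mathcal G')}\le C\|v\|_{L^2(\mathcal O)}^{\varepsilon'}\|v\|_{L^2(\mathcal G)}^{1-\varepsilon'}
\]
with $C$ and $\varepsilon'>0$ independent of $\ell$. The three inequalities give $x\le C^\ell\|v\|_{L^2(\mathcal O)}$, and (ii) follows from \eqref{low}.\qed

\appendix
\section{Proof of Proposition~\ref{stab}}\label{app:stab}
We follow \cite{SDS}. For a homogeneous solution of the limit problem, taking imaginary parts shows that the Cauchy data vanish on $\Gamma_R$. Unique continuation and the Fredholm alternative give well-posedness.

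Since $\omega$ is Lipschitz with connected exterior, a function can be extended from a fixed collar of each hole into the hole, with $\|\nabla\tilde u\|\le C\|\nabla u\|$ and $\|\tilde u\|\le C(\|u\|+\delta\|\nabla u\|)$ in $L^2$ \cite{RT}. Suppose that the estimate fails along $\delta_j\to0$ for functions $u_j$ of norm one. A subsequence of the extensions converges weakly in $H^1(\Omega)$. The area of the wall tends to zero, so the limit solves the homogeneous limit problem and vanishes. By compactness, $u_j\to0$ in $L^2$ and in $L^2(\Gamma_R)$. Testing with $\overline{u_j}$ gives $\|\nabla u_j\|\to0$, a contradiction. Existence follows from the Fredholm alternative.\qed

\section{Computation of the resonance coefficients}\label{app:res}
Let $\nu=\lambda_n\notin\Z$, $\varphi=\pi\nu$, $\gamma=\Theta-\pi$, $\epsilon=k\delta/2$ and $\mathbf v(\varphi)=(\cos\varphi,\sin\varphi)$. Let $\tau$ be the shift $J_\varsigma(kr)\mapsto J_{\varsigma+1}(kr)$. We work with power series in $\epsilon\tau^{-1}$ and $\tau^2$. Put $\varpi=\epsilon(\tau^{-1}+\tau)$ and
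\[
\mathsf M=\begin{pmatrix}T_{11}&\varpi T_{12}\\ T_{21}/\varpi&T_{22}\end{pmatrix},\qquad\mathsf T=(I+\mathsf M/2)^{-1}(I-\mathsf M/2),
\]
where $T$ is evaluated at $s=\epsilon(\tau-\tau^{-1})$ and $z=4\epsilon^2$. Then $\mathsf M=O(\epsilon)$. There are unique scalar series $\mathsf r=1+O(\epsilon)$ and $\xi=O(\epsilon)$ with
\[
\mathsf T\mathbf v(\varphi)=\mathsf r\,\mathbf v(\varphi+\xi),\qquad\xi=\sum_{a\ge1,\,l\ge0}\xi_{a,l}(\varphi)\,\epsilon^a\tau^{2l-a}.
\]
The $\xi_{a,l}$ are $\pi$-periodic. Call a pair $(a,l)\ne(0,0)$ \emph{resonant} if $2l-a\in p\Z$.

\begin{lemma}\label{res}
Let $(a,l)$, with $a\ge1$, be minimal among resonant pairs for the componentwise order, and let $\lambda_m=\lambda_n+2l-a$. Then
\[
N^{a,l}_{mn}=-\frac{(-1)^a}{4^l\,\Theta}\,\frac{\lambda_n!}{\lambda_m!}\,\xi_{a,l}(\pi\lambda_n).
\]
In particular, for $p=3$ the matrices $N_\downarrow,N_0,N_\uparrow$ commute.
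\end{lemma}

\begin{proof}
On each side of $\Gamma$ take $w=\sum_jw_jJ_{\nu+j}(kr)\cos\big((\nu+j)(\theta-\theta_0)\big)$, with $\theta_0=0$ above and $\theta_0=\Theta$ below. Attach to it the vector $Y=\sum_jw_j\tau^j\mathbf v((\nu+j)(\pi-\theta_0))$. By the recurrence relations for Bessel functions, the traces of $w$ and $\delta\partial_2w$ are $Y_1J_\nu$ and $\varpi Y_2J_\nu$, and $\delta\partial_1$ acts as $\epsilon(\tau-\tau^{-1})$. So \eqref{TC} becomes $Y^-=\mathsf TY^+$. The possible vectors are
\[
Y^+=\mathsf p(\tau)\mathbf v(\varphi),\qquad Y^-=\sum_j\mathsf q_j\tau^j\mathbf v(\varphi-j\gamma),
\]
with arbitrary scalar series $\mathsf p$ and $\mathsf q=\sum\mathsf q_j\tau^j$. Note that $Y^-_1\pm\imath Y_2^-=e^{\pm\imath\varphi}\mathsf q(e^{\mp\imath\gamma}\tau)$.

Split $\xi=\xi'+\xi''$, where $\xi''$ collects the resonant terms, and write $\xi'=\sum\xi'_j\tau^j$. Since $\sin j\gamma\ne0$ for $j\notin p\Z$, we can set $\ln\mathsf q=-\sum_j\xi'_j\tau^j/\sin j\gamma$. Then $Y^-=\mathsf r'\mathbf v(\varphi+\xi')$ for a scalar series $\mathsf r'=1+O(\epsilon)$. With $\mathsf p=\mathsf r'/\mathsf r$, the defect is
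\[
\mathsf TY^+-Y^-=\mathsf r'\big(\mathbf v(\varphi+\xi)-\mathbf v(\varphi+\xi')\big).
\]
It vanishes at all orders below $(a,l)$, and at this order its coefficient is $\xi_{a,l}\mathbf v'(\varphi)$. The correction needed at this order has degree $\varsigma=\lambda_m$, is harmonic on each side, and has jump vector $\mathbf j=-\xi_{a,l}\mathbf v'(\varphi)$. Up to the factor $\epsilon^a(k/2)^\varsigma/\varsigma!$, it is $r^\varsigma(C\ln r\cos\varsigma\theta+h(\theta))$, where
\[
h''+\varsigma^2h=-2\varsigma C\cos\varsigma\theta,\qquad[h]=\mathbf j_1,\qquad[h']=-\varsigma\,\mathbf j_2 .
\]
Integrating against $\cos\varsigma\theta$ gives $\Theta C=\mathbf j\cdot\mathbf v'(\pi\varsigma)=-(-1)^a\xi_{a,l}$. The solution so constructed agrees with $(k/2)^\nu\Psi_n/\nu!$ up to this order, apart from a multiple of $e_m$. The formula follows.

For $p=3$, the pairs $(3,0)$, $(2,1)$, $(1,2)$ are minimal. Conjugate by $\operatorname{diag}(\lambda_n!)$. By periodicity of $\xi$, the three matrices become constant multiples of shifts on each class $n+q\Z$, so they commute.
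\end{proof}

For a symmetric layer, \eqref{sym} gives $\mathsf T=e^{-\mathsf M}+O(\epsilon^3)$ and
\[
\mathsf M=\epsilon\begin{pmatrix}0&\alpha_1\\ \alpha_2&0\end{pmatrix}+O(\epsilon^3),\qquad\alpha_1=D(\tau^{-1}+\tau),\quad\alpha_2=A\tau^{-1}+(4B-3A)\tau+O(\tau^3).
\]
The flow of this matrix moves angles at the speed $\epsilon V$, where $V=\alpha_2\cos^2\varphi-\alpha_1\sin^2\varphi$. Therefore
\[
\xi=-\epsilon V+\tfrac12\epsilon^2VV'+O(\epsilon^3),\qquad\tfrac12VV'=-(\alpha_1+\alpha_2)\,V\sin\varphi\cos\varphi .
\]
For $p=2$, the coefficient of $\tau^{-2}$ gives
\begin{equation}\label{N20}
N^{2,0}_{n-3,n}=\pm K\lambda_n(\lambda_n-1),\qquad\text{with $+$ for $n\equiv1$ and $-$ for $n\equiv2\pmod3$}.
\end{equation}
For $p\ge3$, the coefficient of $\tau^0$ gives
\begin{equation}\label{N21}
N^{2,1}_{nn}=-\frac{\sin2\varphi}{4\Theta}\big(D^2\sin^2\varphi+D(A-2B)\cos2\varphi+A(3A-4B)\cos^2\varphi\big).
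\end{equation}

\section{Non-vanishing of the constants}

\begin{lemma}\label{f1}
The wave numbers $k>0$ with $f_1^+=0$ have no finite accumulation point.
\end{lemma}

\begin{proof}
The function $u_0/g$ is holomorphic in $k$ near $(0,\infty)$. Near $k=0$, split $H^1(\Omega)$ into constants and functions of mean zero. This gives a Laurent expansion $u_0/g=\imath/(2k)+\phi+O(k)$, where $\phi$ is harmonic, with normal derivative $\mp\frac12$ on $\Gamma_R^\pm$ and zero elsewhere. Projecting on $\cos\lambda\theta$ along a small arc shows that $f_1^+/g$ is holomorphic near $[0,\infty)$. Its value at $0$ is the coefficient of $e_1$ in $\phi$.

Up to sign, the harmonic conjugate of $\phi$ equals $0$ on the lower boundary, $x_2/2$ on $\Gamma_R$ and $H/2$ on the top. It is positive in $\Omega$ by the maximum principle. Its coefficient of $r^\lambda\sin\lambda\theta$ is thus positive, and $f_1^+/g$ does not vanish at $k=0$.
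\end{proof}

\begin{lemma}\label{discs}
For a row of discs of radius $r_*$, we have $K>0$ if $r_*<1/3$, and $\vartheta\ne0$ if $r_*$ is small.
\end{lemma}

\begin{proof}
Let $\phi_i$ be harmonic in $\cB$, of finite energy, with $\partial_{\mathbf n}\phi_i=-\mathbf n_i$ on $\partial\omega$. Green's formula in \eqref{cell} gives
\[
B=|\omega|,\qquad A=|\omega|+\int_\cB|\nabla\phi_1|^2,\qquad D=|\omega|+\int_\cB|\nabla\phi_2|^2 .
\]
Consider the same problems in the annulus of radii $r_*$ and $\frac12$, with a Dirichlet or a Neumann condition on the outer circle. Their energies are $|\omega|\frac{1-4r_*^2}{1+4r_*^2}$ and $|\omega|\frac{1+4r_*^2}{1-4r_*^2}$. By the primal and dual variational principles, they bound $\int|\nabla\phi_i|^2$ from below and from above. Hence
\[
\frac{2|\omega|}{1+4r_*^2}\le A,\,D\le\frac{2|\omega|}{1-4r_*^2}.
\]
So $3D>A$ for $r_*^2<1/8$, and $\vartheta/|\omega|^2\to-\sin(2\pi\lambda)/\Theta\ne0$ as $r_*\to0$.
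\end{proof}

\begin{lemma}\label{mono}
For a row of discs, $S_{-1,1}(0)$ takes different values for $j_0=0$ and $j_0=1$.
\end{lemma}

\begin{proof}
Let $U'$ and $U$ be the real functions $U_0^1$ for $j_0=0$ and $j_0=1$, with coefficients $S'$ and $S$. Let $\hO'$ be the domain of $U'$, and $\omega_0$ its extra hole. The difference $W=U'-U$ satisfies $\int_{\hO'}\nabla W\cdot\nabla v=-\int_{\hO'}\nabla U\cdot\nabla v=\int_{\omega_0}\nabla U\cdot\nabla v$. Take $v=\phi U$ and $v=\phi W$, with $\phi=1-\chi(R/\rho)$, to obtain
\[
\int_{\hO'}(U\nabla W-W\nabla U)\cdot\nabla\phi=\int_{\omega_0}|\nabla U|^2+\int_{\hO'}\nabla W\cdot\nabla(\phi W).
\]
By Proposition~\ref{near} and \eqref{Ve}, the leading terms of $U$ and $W$ are $e_1$ and $(S'-S)e_{-1}$. Letting $\rho\to\infty$ gives $\pi(S'-S)=\int_{\omega_0}|\nabla U|^2+\int_{\hO'}|\nabla W|^2>0$.
\end{proof}

\begin{lemma}\label{slab}
Let $p=3$, $\omega=\emptyset$, $b=1$, and $\ba=\operatorname{diag}(2h,2/h)$ for $|X_2|<1$. Then $N^{3,0}_{1-q,1}\ne0$ for large $h$.
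\end{lemma}

\begin{proof}
We work modulo $\tau^2$, so that $z=0$ and $s=-x$ with $x=\epsilon\tau^{-1}$. The cell solutions depend only on $X_2$. The vector $Y=(\Phi,\ba_{22}\Phi'/x)$ satisfies $Y'=-hx\mathsf JY$ in the slab, where $\mathsf J=\big(\begin{smallmatrix}0&-1/2\\2&0\end{smallmatrix}\big)$, and outside it turns by the angle $-xX_2$. Hence $\mathsf T=\mathsf Re^{2hx\mathsf J}\mathsf R$, with $\mathsf R$ the rotation by $-x$.

The flow of $\mathsf J$ moves angles at the speed $V=(5+3\cos2\varphi)/4$. So $\xi_{3,0}$ is a polynomial in $h$ of degree at most three, whose coefficient of $h^3$ is $\frac43V(V'^2+VV'')$. At $\varphi=\pi\lambda$ with $\lambda\in\{\frac34,\frac35\}$, we have $V>0$, $V'\ne0$ and $V''\ge0$. This coefficient is therefore positive, and Lemma~\ref{res} concludes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ARRV} G.~Alessandrini, L.~Rondi, E.~Rosset, and S.~Vessella. The stability for the Cauchy problem for elliptic equations. \emph{Inverse Problems}, 25:123004, 2009.
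\bibitem{Bau1} C.~Baudet. Asymptotic analysis at any order of Helmholtz's problem in a corner with a thin layer: an algebraic approach. arXiv:2405.12883, 2024.
\bibitem{Bau2} C.~Baudet. \emph{Diffraction of waves by finite thin coatings: asymptotic expansion and effective models}. PhD thesis, arXiv:2610.13680, 2026.
\bibitem{CCDV} G.~Caloz, M.~Costabel, M.~Dauge, and G.~Vial. Asymptotic expansion of the solution of an interface problem in a polygonal domain with thin layer. \emph{Asymptot. Anal.}, 50:121--173, 2006.
\bibitem{CD} X.~Claeys and B.~Delourme. High order asymptotics for wave propagation across thin periodic interfaces. \emph{Asymptot. Anal.}, 83:35--82, 2013.
\bibitem{CDDM} M.~Costabel, M.~Dalla Riva, M.~Dauge, and P.~Musolino. Converging expansions for Lipschitz self-similar perforations of a plane sector. \emph{Integral Equations Operator Theory}, 88:401--449, 2017.
\bibitem{DSS} B.~Delourme, K.~Schmidt, and A.~Semin. On the homogenization of thin perforated walls of finite length. \emph{Asymptot. Anal.}, 97:211--264, 2016.
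\bibitem{Kon} V.~A. Kondratiev. Boundary value problems for elliptic equations in domains with conical or angular points. \emph{Trudy Moskov. Mat. Obshch.}, 16:209--292, 1967.
\bibitem{Mal} G.~D. Malyuzhinets. Excitation, reflection and emission of surface waves from a wedge with given face impedances. \emph{Soviet Phys. Dokl.}, 3:752--755, 1958.
\bibitem{MNP} V.~Maz'ya, S.~Nazarov, and B.~Plamenevskij. \emph{Asymptotic theory of elliptic boundary value problems in singularly perturbed domains, Vol.~I}. Birkh\"auser, 2000.
\bibitem{Naz} S.~A. Nazarov. The Neumann problem in angular domains with periodic and parabolic perturbations of the boundary. \emph{Tr. Mosk. Mat. Obs.}, 69:182--241, 2008.
\bibitem{RT} J.~Rauch and M.~Taylor. Potential and scattering theory on wildly perturbed domains. \emph{J. Funct. Anal.}, 18:27--59, 1975.
\bibitem{SDS} A.~Semin, B.~Delourme, and K.~Schmidt. On the homogenization of the Helmholtz problem with thin perforated walls of finite length. \emph{ESAIM Math. Model. Numer. Anal.}, 52:29--67, 2018. arXiv:1611.06001.
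\end{thebibliography}
\end{document}
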